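# Tree decompositions indexed by spanning trees: an almost linear bound in the pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourneuf, Joret, Micek, Milanič and Pilipczuk proved that every connected graph of pathwidth less than $k$ has a tree decomposition of width $2^{O(k^2)}$ that is indexed by a spanning tree and in which every vertex lies in its own bag. We reduce the width to $O(k(\log\log k)^2)$, answering the question of whether a polynomial bound exists. For every class that excludes a fixed topological minor, we obtain width $O(k)$.

## 1. Introduction

A tree decomposition $(T,(W_x)_{x\in V(T)})$ of a connected graph $G$ is *suitable* if $T$ is a spanning tree of $G$ and $x\in W_x$ for every vertex $x$. Following [2], let $\operatorname{cmp}(G)$ be the least width of a suitable tree decomposition of $G$. Logarithms are to base 2.

### Previous results

Dvořák [5] asked whether every connected graph has a tree decomposition indexed by one of its subtrees, with width bounded in terms of its treewidth. Hickingbotham [6] proved this for outerplanar graphs. Blanco, Cook, Hatzel, Hilaire, Illingworth and McCarty [1] disproved it for treewidth 2; see [3] for further counterexamples. They asked whether a bound polynomial in the *pathwidth* holds instead.

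Bourneuf, Joret, Micek, Milanič and Pilipczuk [2] used Simon's factorization theorem to prove
$$\operatorname{cmp}(G)\le 2^{O(k^2)}\qquad\text{whenever }\operatorname{pw}(G)<k,$$
and asked again for a polynomial bound. To our knowledge, theirs is the best previous bound.

### New results

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for all integers $k\ge1$ and $t\ge4$. If $G$ is connected, has pathwidth less than $k$, and contains no subdivision of $K_t$, then*
$$\operatorname{cmp}(G)\le C\,k\,(\log\log t)^2 .$$

A graph of pathwidth less than $k$ contains no subdivision of $K_{k+1}$, so the theorem applies to all connected graphs.

**Corollary 2.** *Let $G$ be a connected graph of pathwidth less than $k$.*

1. *We have $\operatorname{cmp}(G)\le Ck(\log\log(k+3))^2$.*
2. *If $G$ belongs to a fixed class that excludes a topological minor, then $\operatorname{cmp}(G)=O(k)$. This covers planar graphs, all proper minor-closed classes, and graphs of bounded degree.*

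This answers the question of [1, 2]. Since $\operatorname{cmp}(G)\ge\operatorname{tw}(G)$, complete graphs show that the first bound is optimal up to a factor $O((\log\log k)^2)$. Grids show that the second is optimal already for planar graphs. We do not settle whether $O(k)$ holds for all graphs.

### Outline

We build the spanning tree by repeatedly laying a path to a centroid and splitting the remainder into connected pieces with small boundaries (Sections 2 and 3).

A boundary *edge* enters only one piece, so a balanced split halves the number of old boundary edges. A boundary *vertex* may have neighbours in every piece, and halving the number of these takes $O(\log t)$ splits. Each split creates $O(k)$ new boundary vertices, so this approach alone loses a factor $\log t$.

Section 4 gives a contraction that trades half of the vertices in each separator for a controlled number of edges. Section 5 uses it to depth $d$, reducing the loss per split to $O(k/2^d)$ at an additive cost $O(kd^2)$. Section 6 takes $d=\lceil\log\log t\rceil$. The proof is self-contained.

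### Notation

Auxiliary graphs may have parallel edges, but no loops. A vertex set is *connected* if it is nonempty and induces a connected subgraph. An edge *leaves* a set $A$ if exactly one of its ends is in $A$. We write $\partial A$ for the set of vertices of $A$ with a neighbour outside $A$, and $N[A]$ for $A$ together with its neighbours.

## 2. Connected orders and connected fibres

In this section every vertex $v$ has a real *size* $s(v)>0$. The size $s(A)$ of a set is the sum of the sizes of its elements.

The first lemma is a weighted form of Dereniowski's theorem on connected pathwidth [4]. The proof uses his idea of always advancing the heavier side of the boundary.

**Lemma 3.** *Let $H$ be a connected graph with a path decomposition whose bags have size at most $\kappa$, and let $r\in V(H)$. There is a linear order of $V(H)$, starting with $r$, in which every other vertex has an earlier neighbour and every initial segment $A$ satisfies $s(\partial A)\le2\kappa$.*

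*Proof.* After repeating bags, we can assign to each edge its own bag containing both its ends, and reserve one further bag containing $r$.

Form a layered graph whose layer $i$ has a *copy* $(v,i)$, of size $s(v)$, of each vertex $v$ in bag $i$. Join consecutive copies of the same vertex. If the edge $uv$ is assigned to bag $i$, join $(u,i)$ and $(v,i)$ by a *vertical* edge. This graph is connected, and each layer has at most one vertical edge.

We grow a set $B$ of copies that no vertical edge leaves. Let $L$ be the set of $(v,i)\in B$ for which $(v,i-1)$ exists and is not in $B$. Define $R$ in the same way using $(v,i+1)$. Subscripts restrict a set to the indicated layers. We maintain a layer $y$ such that $L=L_{\le y}$, $R=R_{\ge y}$, and
$$s(L_{\le i})\le s(B_i)\quad(i\le y),\qquad s(R_{\ge i})\le s(B_i)\quad(i\ge y).\tag{1}$$
Initially $B$ consists of the reserved copy of $r$, and $y$ is its layer.

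Suppose that $L\cup R\neq\emptyset$. By symmetry, assume $s(R)\ge s(L)$. Increase $y$ to the first layer that meets $R$. This preserves (1), because each layer $i$ reached satisfies $s(L)\le s(R)=s(R_{\ge i})\le s(B_i)$.

Let $N=\{(v,y+1):(v,y)\in R\}$. If a vertical edge leaves $N$, let $N'$ consist of its other end; otherwise let $N'=\emptyset$. Both sets are disjoint from $B$. For $B'=B\cup N\cup N'$, the new boundary sets satisfy $L'\subseteq L\cup N'$ and $R'\subseteq R_{>y}\cup N\cup N'$. Hence
$$s(B'_{y+1})\ge s(R_{>y})+s(N)+s(N')=s(R)+s(N')\ge\max\{s(L'),s(R')\}.$$
So the invariant holds for $B'$ with layer $y+1$.

The process ends when no edge leaves $B$, that is, when $B$ contains all copies. Let $A$ be the set of vertices that currently have a copy in $B$. Each step adds at most one vertex to $A$, and that vertex is adjacent to an earlier one. This defines the order. Every vertex of $\partial A$ has a copy outside $B$, and therefore has a copy in $L\cup R$. Thus $s(\partial A)\le s(L)+s(R)\le 2s(B_y)\le2\kappa$. ∎

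**Lemma 4.** *Let $p_1,\dots,p_m$ be distinct vertices of a connected graph $H$. Let $U_1\subseteq\dots\subseteq U_m=V(H)$ satisfy $U_j\cap\{p_1,\dots,p_m\}=\{p_1,\dots,p_j\}$ and $s(\partial U_j)\le c$ for all $j$. Then $V(H)$ has a partition into connected sets $F_1,\dots,F_m$, called fibres, such that $p_i\in F_i$ and $s(\partial(F_1\cup\dots\cup F_i))\le4c$ for all $i$.*

*Proof.* We work in $m$ rounds. After round $j$ we have disjoint connected sets $F_1,\dots,F_j\subseteq U_j$ with $p_i\in F_i$. Writing $A_i=F_1\cup\dots\cup F_i$ and $A=A_j$, we maintain
$$s(\partial A_i)+s(A_i\cap\partial A)\le4c\qquad(i\le j).\tag{2}$$

Begin round $j$ by setting $F_j=\{p_j\}$. This preserves (2) for $i<j$. Let $\mathcal C$ be the family of components of $H[U_j\setminus A]$ that have a neighbour in $A$. For $\mathcal O\subseteq\mathcal C$, put
$$f(\mathcal O)=s\Big(\partial U_j\cap\bigcup\mathcal O\Big),$$
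and let $Z(\mathcal O)$ be the set of vertices of $\partial A$ whose neighbours outside $A$ all lie in $\bigcup\mathcal O$.

Choose $\mathcal O$ to maximize $s(Z(\mathcal O))-2f(\mathcal O)$. In round $m$ we have $f=0$, and we take $\mathcal O=\mathcal C$, so that all remaining vertices are used. Add each member of $\mathcal O$ to the fibre of largest index adjacent to it.

Fix $i<j$, and let $\mathcal O_i$ be the family of members added to $A_i$. They have no neighbours in $A\setminus A_i$. So a vertex of $\bigcup\mathcal O_i$ enters $\partial A_i$ or $\partial A$ only if it belongs to $\partial U_j$. The new vertices therefore contribute at most $2f(\mathcal O_i)$ to (2).

On the other hand, $Z(\mathcal O)\setminus Z(\mathcal O\setminus\mathcal O_i)$ is contained in $A_i$, and has size at least $2f(\mathcal O_i)$ by the choice of $\mathcal O$. All its vertices disappear from $\partial A$. Hence (2) is preserved for $i<j$.

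Finally, in terms of the set $A$ before the addition, the new boundary of $A$ has size at most
$$
\begin{aligned}
s(\partial A)-s(Z(\mathcal O))+2f(\mathcal O)&\le s(\partial A)-s(Z(\mathcal C))+2f(\mathcal C)\\
&=s(A\cap\partial U_j)+2f(\mathcal C)\le2c .
\end{aligned}
$$
This gives (2) for $i=j$. ∎

## 3. Networks and their splitting

Fix $k$. We work with connected graphs whose vertices, called *nodes*, are of two kinds: *hubs* and *blocks*. An edge between two blocks is a *link*. In the application, a hub is a vertex of $G$ and a block is a contracted connected set.

Each node $v$ has a nonempty finite interval $I_v$ of nonnegative integers, which we call *times*. The node *meets* a set of times if $I_v$ intersects it, and *covers* the set if $I_v$ contains it. The interval of a connected set of nodes is the union of their intervals.

The times are partitioned into finite intervals called *cells*, numbered $0,1,\dots$ in order. Each block has a cell number called its *position*. For real $h>0$ and $w\ge0$, these data form an **$(h,w)$-network** if the following hold.

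- **(N1)** Adjacent nodes have intersecting intervals, and each time lies in at most $k$ of the intervals.
- **(N2)** Every hub covers some cell, and every cell is covered by at most $h$ hubs.
- **(N3)** A block in position $i$ meets only cells numbered from $i-4$ to $i+4$.
- **(N4)** The ends of a link have different positions. For each $i$, at most $w$ links have one end in a position $\le i$ and the other in a position $>i$.

Connected induced subgraphs of an $(h,w)$-network are $(h,w)$-networks. A hub that meets a cell covers that cell or an adjacent one. Consequently,
$$\text{at most }(\ell+2)h\text{ hubs meet any given run of }\ell\text{ consecutive cells.}\tag{3}$$
In particular, a block is adjacent to at most $11h$ hubs. By (N4), it is incident with at most $2w$ links.

**Routings.** A *routing* of a network is a rooted spanning tree $T$ together with an *owner* for every edge of the network. A link is its own owner. Any other edge is owned by one of its ends, which must be a hub. Let $o(B)$ be the set of owners of the edges leaving a set $B$.

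Let $T_x$ be the set of descendants of $x$, including $x$. The *branches at $x$* are $\{x\}$ and the sets $T_y$ for the children $y$ of $x$. They partition $T_x$.

**Loads.** Let $M$ be a finite multiset of nodes, called *marks*, and let $M(B)$ be the number of marks in $B$. A node $x$ *has load $(\eta,\lambda)$* if there is a set $Z$ of at most $\eta$ hubs, called a *witness*, such that
$$\sum_{B\text{ a branch at }x}\big(M(B)+|o(B)\setminus Z|\big)\le\lambda .$$
Thus hubs in the witness are counted once, while every other owner is counted once for each branch in which it occurs.

**Weights.** A *weight* is a nonnegative function $\omega$ on sets of nodes such that $\omega(A\cup B)\ge\omega(A)+\omega(B)$ for disjoint $A,B$. Weights are monotone, and $M(\cdot)$ is an example. We write $\omega(H)$ for $\omega(V(H))$.

From now on, let $a=4000$.

**Lemma 5 (splitting).** *Let $H$ be an $(h,w)$-network with $w>0$, a root $r$, marks $M$ and a weight $\omega$. There are a path $P$ starting at $r$ and a partition of $V(H)\setminus V(P)$ into connected pieces with the following properties.*

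*Each piece $C$ has a root and marks $M_C$, and*
$$\omega(C)\le\omega(H)/2,\qquad |M_C|\le M(C)+aw .$$
*Any routings of the pieces with these roots extend to a routing of $H$, rooted at $r$, whose tree consists of $P$ with the trees of the pieces attached by their roots. In this routing:*

1. *every node of $P$ has load $(ah,\,|M|+2aw)$;*
2. *a node with load $(\eta,\lambda)$ in its piece has load $(\eta+ah,\,\lambda)$ in $H$.*

*Proof.* **An order.** Obtain $H^*$ by subdividing every link once. Give blocks size $hw$, hubs size $w$, and subdividing vertices size $h$. Extend $\omega$ by ignoring the subdividing vertices.

Let $S_i$ consist of the hubs meeting one of the cells $i-4,\dots,i+4$, together with the subdividing vertices of the links with one end in a position $\le i$ and the other in a position $\ge i$. For each $i$ in turn, list the bag $S_i$ and then the bags $S_i\cup\{v\}$ for the blocks $v$ in position $i$. This is a path decomposition of $H^*$ with bags of size at most $\kappa=11hw+2hw+hw=14hw$. Order $V(H^*)$ by Lemma 3, starting at $r$.

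**A centroid.** Let $D(u)$ be the component containing $u$ in the subgraph of $H^*$ induced by $u$ and all later vertices. Let $v$ be the last vertex with $\omega(D(v))>\omega(H)/2$. If $\omega(H)=0$, take $v=r$. Put $D=D(v)$.

Every component of $H^*[D]-v$ equals $D(u)$ for its first vertex $u$, and so has weight at most $\omega(H)/2$. The complement of $D$ also has weight at most $\omega(H)/2$.

Moreover, $v\in V(H)$. Indeed, a subdividing vertex has at most one later neighbour. If $v$ were one, then $D\setminus\{v\}$ would be empty or connected and would have the same weight as $D$, a contradiction.

**The path and the pieces.** Take a path $r=p_1,\dots,p_m=v$ in $H^*$ that increases in the order, and put $F_m=D$. An earlier neighbour of a vertex outside $D$ is also outside $D$. So if $m>1$, then $H^*-D$ is connected. In that case apply Lemma 4 to $H^*-D$ and $p_1,\dots,p_{m-1}$, with $c=2\kappa$. For $j<m-1$, take $U_j$ to be the initial segment ending at $p_j$. We obtain fibres $F_1,\dots,F_{m-1}$.

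Write $A_i=F_1\cup\dots\cup F_i$ and $A_0=\emptyset$. Every neighbour of $D$ outside $D$ lies in the boundary of the initial segment preceding $v$. Hence, in $H^*$,
$$s(\partial A_i)\le8\kappa+2\kappa=10\kappa .$$

Let $P$ be the corresponding path in $H$. If $p_i$ is a subdividing vertex, then both its neighbours are on the path, so $F_i=\{p_i\}$. Otherwise $F_i\cap V(H)$ is connected in $H$, and we take the components of $H[F_i\cap V(H)]-p_i$ as pieces. Root each at a neighbour of $p_i$ and attach it to $p_i$.

If both ends of a link lie in $D\setminus\{v\}$, then so does its subdividing vertex, which is later than one of them. Thus each piece lies outside $D$ or inside one component of $H^*[D]-v$. This proves the weight bound.

**Owners.** Outside the pieces, only edges between two hubs need a choice of owner. If the ends lie in different fibres, choose the end in the earlier fibre. If they lie in the same fibre $F_i$, choose $p_i$, which is one of the ends.

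**Loads.** Fix $p_i\in V(H)$, and let $Y=\partial A_{i-1}\cup\partial A_i\cup\{p_i\}$. Then $s(Y)\le21\kappa=294hw$.

An edge leaving a branch at $p_i$ leaves $A_{i-1}$, leaves $A_i$, or joins $p_i$ to another node of $F_i$. If it is a link, then $Y$ contains its subdividing vertex or one of its ends. Otherwise its owner belongs to $Y$ or is adjacent to a block in $Y$.

A vertex $y\in Y$ accounts in this way for at most $2s(y)/h$ links and $11s(y)/w$ hubs. So the owners of the edges leaving branches at $p_i$ consist of at most $aw$ links and a set $Z_i$ of at most $ah$ hubs. A link leaves at most two branches, so $Z_i$ witnesses assertion 1.

For a piece $C$ attached to $p_i$, let $M_C$ consist of the marks of $M$ in $C$ and one mark for each link leaving $C$, placed at its end in $C$. Since $C$ is a branch at $p_i$, we have $|M_C|\le M(C)+aw$. Every edge leaving $C$ is either represented by such a mark or owned by a hub in $Z_i$. Adding $Z_i$ to a witness in $C$ therefore proves assertion 2. ∎

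## 4. Coarsening a network

The next lemma halves $h$ both in a contracted network and, after a few hubs are deleted, inside the contracted parts. Its exchange argument was suggested by the sampling lemma of Karger, Klein and Tarjan [7].

**Lemma 6.** *Let $H$ be an $(h,w)$-network with $h\le k$. There is an $(h/2,\,w+22k)$-network $H'$, whose nodes form a partition of $V(H)$ into connected sets, with the following properties.*

1. *Each hub of $H'$ is a single hub of $H$.*
2. *The non-link edges of $H$ between different blocks of $H'$ are partitioned into bundles. Each bundle consists of edges from one hub of $H$, its centre, to one other block of $H'$. The graph $H'$ arises from $H$ by contracting the parts, deleting loops, and replacing each bundle by one edge.*
3. *For each block $K$ of $H'$ there is a set $R_K$ of at most $96h$ hubs of $H$ such that every component of $H[K\setminus R_K]$ is an $(h/2,w)$-network. The set $R_K$ contains every hub of $H'$ adjacent to $K$ and the centre of every bundle incident with $K$.*

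*Proof.* **Windows.** Group the cells from left to right into *windows*, numbered $0,1,\dots$. Each window is the shortest run that starts at the first unused cell, has at least four cells, and is covered by at most $h/2$ hubs. Such a run exists because the intervals are finite.

Call a hub *long* if it covers a window. Call all other nodes, including all blocks, *short*. The windows will be the cells of $H'$, and the long hubs will be its hubs. This gives (N2) for $H'$.

For a block $v$, let $q(v)$ be the number of the window containing its position. For a short hub $v$, let $q(v)$ be the number of the first window it meets. A short node $v$ meets only windows numbered from $q(v)-1$ to $q(v)+1$.

**Zones.** For $j\ge0$, let *zone $j$* consist of the short nodes with $4j\le q(v)\le4j+3$. Adjacent short nodes lie in equal or consecutive zones.

For $j\ge1$, let *border $j$* be the point between windows $4j-1$ and $4j$, and let $J_j$ be the union of windows $4j-2,\dots,4j+1$. The intervals $J_j$ are pairwise disjoint. A short node that meets $J_j$ lies in zone $j-1$ or $j$.

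Let $X_j$ be the set of short hubs that meet one of the four cells on either side of border $j$. By (3), $|X_j|\le10h$. The intervals of these hubs are contained in $J_j$.

A *$j$-edge* is an edge between short nodes that has an end in $X_j$ or is a link between zones $j-1$ and $j$. Both ends of a $j$-edge meet $J_j$.

Every edge $uv$ with $u$ in zone $j-1$ and $v$ in zone $j$ is a $j$-edge. For links this is the definition. There are three other cases.

- If both ends are hubs, then $I_u$ crosses the border, so $u\in X_j$.
- If only $v$ is a hub, then $I_v$ starts after the border, and $I_u$ ends at most four cells after it. So $v\in X_j$.
- If only $u$ is a hub, then $I_u$ starts before the border, and $I_v$ starts at most four cells before it. So $u\in X_j$.

**Clusters.** An *item* is either a single hub of $\bigcup_jX_j$, or a component of the subgraph induced by one zone after these hubs are deleted. Every edge between different items is a $j$-edge for some $j$.

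An item is *$j$-movable* if its interval is contained in $J_j$. It is a *$j$-anchor* if it is incident with a $j$-edge and is not $j$-movable. The interval of a $j$-anchor contains the time just before or just after $J_j$. By (N1), there are at most $2k$ $j$-anchors.

Label each item by its zone number, except that a $j$-movable item may receive either label $j-1$ or label $j$. Every item that meets $J_j$ then has label $j-1$ or $j$. A *cluster* is a component of the subgraph induced by the items with one label. Choose the labelling that minimizes the number of clusters.

The clusters are the blocks of $H'$. Property (N1) is preserved by contraction. A cluster with label $j$ meets only windows numbered from $4j-2$ to $4j+5$. Giving it position $4j+2$ ensures (N3).

**Counting links.** Every edge between different clusters is a $j$-edge joining labels $j-1$ and $j$, for some $j$. For fixed $j$, at most $w$ of these edges are links of $H$. Assign each of the others to an end $z\in X_j$, and form bundles according to $z$ and the cluster of the other end. To prove (N4), it suffices to show that there are at most $22k$ such bundles.

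Let $z\in X_j$ lie in the cluster $K$. Let $n_z$ be the number of other clusters adjacent to $z$, and let $m_z$ be the number of components of $H[K]-z$ that contain a $j$-anchor. We claim that $n_z\le m_z$.

The item $\{z\}$ is $j$-movable. Every edge from a $j$-movable item to another item is a $j$-edge, and so leads to a $j$-movable item or a $j$-anchor. Hence each component of $H[K]-z$ without a $j$-anchor consists of $j$-movable items.

Switch $z$ and all these components to the other label in $\{j-1,j\}$. This replaces $K$ by $m_z$ clusters, while the switched set joins at least $n_z$ clusters into one. The number of clusters changes by at most $m_z-n_z$. Minimality proves the claim.

Choose one node from each $j$-anchor, and in each cluster take a minimal subtree containing its chosen nodes. These trees have at most $2k$ leaves in total. If $m_z\ge3$, then $z$ has degree at least $m_z$ in one of them. In a tree, the sum of $\deg(x)-2$ over the vertices of degree at least three is at most the number of leaves. Therefore
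$$\sum_{z\in X_j}n_z\le\sum_{z\in X_j}m_z\le2|X_j|+2k\le22k .$$
This proves (N4), and assertions 1 and 2 hold by construction.

**The sets $R_K$.** Let $K$ have label $j$. Let $R_K$ consist of all hubs that meet one of the first four or last four cells of a window numbered from $4j-2$ to $4j+5$. By (3), $|R_K|\le8\cdot2\cdot6h=96h$.

This set contains $X_j\cup X_{j+1}$, where $X_0=\emptyset$, and so contains the required centres. A long hub adjacent to $K$ meets one of these windows. Since it covers some window, it meets the first or last cell of every window it meets. So it belongs to $R_K$.

Finally, consider a cell covered by a hub of $K\setminus R_K$. It lies in one of these windows and is not among its first four or last four cells. By the minimality of that window, the run obtained by deleting its last cell is covered by more than $h/2$ hubs. All these hubs belong to $R_K$ and cover the given cell. Hence fewer than $h/2$ hubs outside $R_K$ cover it. This proves assertion 3. ∎

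## 5. A weighted theorem

Fix an integer $d\ge1$. For $0\le j\le d$, put
$$h_j=2^{j-d}k,\qquad w_j=22(d-j)k,\qquad \theta=aw_0,\qquad \beta=2ah_0,$$
$$\eta_j=2a(j+1)h_j,\qquad \mu_j=(2j+4)\theta .$$

**Proposition 7.** *Let $H$ be an $(h_j,w_j)$-network with a root $r$, marks $M$ and a weight $\omega$. Then $H$ has a routing rooted at $r$ in which every node $x$ with $\omega(T_x)>0$ has load*
$$\Big(\eta_j+\beta\log\frac{\omega(H)}{\omega(T_x)},\ \ \max\{|M|,\mu_j\}+2\theta\Big).\tag{4}$$

*Proof.* We use induction on $j$. Lemma 5 is always applied with $w=w_0$, so that $aw=\theta$.

**The case $j=0$.** We use a further induction on $|V(H)|$. Split $H$ by Lemma 5 with the weight $M(\cdot)$. Then split each piece with the weight $\omega$. The nodes on all the resulting paths satisfy (4), because the pieces of the first split have at most $|M|/2+\theta\le\max\{|M|,\mu_0\}$ marks.

Each final piece has weight at most $\omega(H)/2$ and at most $|M|/2+2\theta\le\max\{|M|,\mu_0\}$ marks. Route it by induction. The two splits add $2ah_0=\beta$ to the first coordinate of its loads. Halving the weight decreases the logarithmic term by at least $\beta$. So (4) holds.

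**The case $j\ge1$.** We first prove that every $(h_j,w_j)$-network, with any root, marks and weight, has a routing in which each node $x$ with $\omega(T_x)>0$ has load
$$\Big(2\eta_{j-1}+96h_j+\beta\log\frac{\omega(H)}{\omega(T_x)},\ \ \max\{|M|,\mu_{j-1}\}+4\theta\Big).\tag{5}$$

*Step 1: route the coarse network.* Lemma 6 gives an $(h_{j-1},w_{j-1})$-network $H'$. Identify a set of its nodes with their union, so that $\omega$ is also a weight on $H'$. Use the images of $r$ and $M$ as its root and marks, and route it by induction. Call the resulting tree $T'$ and the owner sets $o'(\cdot)$. Put $\lambda'=\max\{|M|,\mu_{j-1}\}+2\theta$.

*Step 2: connect the units.* Partition $V(H)$ into *units*. Each hub of $H'$ is a unit. For each block $K$ of $H'$, the single nodes of $K\cap R_K$ and the components of $H[K\setminus R_K]$ are units.

For each edge of $T'$, select an edge of $H$ that it represents. Inside each block $K$, select edges that join its units into a tree. Our tree $T$ will consist of the selected edges and a spanning tree of each unit.

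Assign owners to the non-link edges between units as follows:

- an edge in a bundle is owned by the centre of the bundle;
- an edge incident with a hub of $H'$ keeps its owner from $H'$;
- an edge between two units of the same block $K$ is owned by an end in $R_K$.

Each owner in $H'$ corresponds to one owner in $H$. Hence, for every union $B$ of nodes of $H'$ and every set $Z'$ of hubs of $H'$,
$$|o(B)\setminus Z'|\le|o'(B)\setminus Z'|.\tag{6}$$
In particular, the hubs of $H'$ keep their loads, and so satisfy (5).

*Step 3: route the units.* Fix a block $K$ of $H'$. If $\omega(T'_K)=0$, route its units arbitrarily. Otherwise let $Z'$ witness its load in $H'$. Define a multiset $M_K$ of nodes of $H$, consisting of:

- the marks of $M$ in $T'_K$;
- one mark for each link of $H$ leaving $K$, placed at its end in $K$;
- for each branch $B'\ne\{K\}$ at $K$ in $T'$, exactly $|o(B')\setminus Z'|$ marks, placed anywhere in $B'$.

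By (6), $|M_K|\le\lambda'$.

Let $U\subseteq K$ be a unit. The selected edges already determine the node $r_U$ of $U$ nearest to $r$ in $T$, and the set $D_U\subseteq T'_K$ of its descendants. For $v\in D_U$, they also determine the first node $\pi_U(v)$ of $U$ on the path from $v$ to $r$.

Give $U$ the root $r_U$ and the weight $\omega_U(S)=\omega(\pi_U^{-1}(S))$. Its marks are the images under $\pi_U$ of the marks of $M_K$ in $D_U$. If $U$ is a single node, its trivial routing has load $(0,\lambda')$. Otherwise $H[U]$ is an $(h_{j-1},w_{j-1})$-network, and we route it by induction. Write $o_U(\cdot)$ for its owner sets.

For $x\in U$, the subtree of $x$ within $U$ has weight $\omega(T_x)$ and contains $M_K(T_x)$ marks. Also $\omega_U(U)\le\omega(T'_K)$. So if $\omega(T_x)>0$, then within $U$ the node $x$ has load
$$\Big(\eta_{j-1}+\beta\log\frac{\omega(T'_K)}{\omega(T_x)},\ \ \lambda'+2\theta\Big).$$
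Let $Z$ be a witness.

*Step 4: combine the witnesses.* Put $Z^*=Z\cup Z'\cup R_K$. The two logarithms add up to $\log(\omega(H)/\omega(T_x))$, so $|Z^*|$ is at most the first coordinate of (5). We claim that every branch $B$ at $x$ in $T$ satisfies
$$M(B)+|o(B)\setminus Z^*|\le M_K(B)+|o_U(B\cap U)\setminus Z|.\tag{7}$$

The set $B$ is the union of a subset of $K$ and some branches $B'\neq\{K\}$ at $K$ in $T'$. It splits no unit other than $U$. Consider an edge leaving $B$, with its end $v$ in $B$.

- If $v$ lies in one of these branches $B'$, then the edge leaves $B'$. Its owner is in $Z'$ or is counted by the extra marks in $B'$.
- If $v\in K$ and the edge leaves $K$, then it is a link with an extra mark at $v$, or its owner is in $R_K$.
- If the edge joins two units of $K$, then its owner is in $R_K$.
- Otherwise the edge lies in $U$ and leaves $B\cap U$.

This proves (7). The nonempty sets $B\cap U$ are exactly the branches at $x$ within $U$. Summing (7) therefore gives a total of at most $\lambda'+2\theta$, which proves (5).

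*Step 5: deduce (4).* Given $H$, first split it by Lemma 5 with the weight $M(\cdot)$, and then apply (5) to each piece. The nodes on the path satisfy (4).

For a node in a piece, the first coordinate is as required, since
$$2\eta_{j-1}+96h_j+ah_j\le\eta_j .$$
Each piece has at most $|M|/2+\theta$ marks. As $\mu_j=\mu_{j-1}+2\theta\ge6\theta$, the second coordinate is at most
$$\max\{|M|/2+3\theta,\ \mu_j\}+2\theta\le\max\{|M|,\mu_j\}+2\theta .\qquad∎$$

**Theorem 8.** *Let $G$ be a connected graph of pathwidth less than $k$, with a root $r$ and a weight $\omega$, and let $d\ge1$ be an integer. Then $G$ has a suitable tree decomposition $(T,(W_x))$, rooted at $r$, such that every edge $uv$ satisfies $u\in W_v$ or $v\in W_u$, and*
$$|W_x|\le 200ak\Big(d^2+2^{-d}\log\frac{\omega(G)}{\omega(T_x)}\Big)\qquad\text{whenever }\omega(T_x)>0 .$$

*Proof.* Take the intervals of a path decomposition of width less than $k$. Make every vertex a hub and every time a cell. This is an $(h_d,w_d)$-network, since $h_d=k$ and $w_d=0$. Apply Proposition 7 with no marks.

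Let $W_x$ consist of $x$ and the owners of all edges leaving a branch at $x$. An edge leaves a branch at $x$ exactly when the path in $T$ between its ends contains $x$. So the vertices whose bags contain $z$ form the union of $\{z\}$ and some paths starting at $z$, which is connected. An edge $zv$ owned by $z$ has both ends in $W_v$. Thus we have a suitable tree decomposition with the stated property for edges.

By (4),
$$|W_x|\le1+2a(d+1)k+22ad(2d+6)k+2ak\,2^{-d}\log\frac{\omega(G)}{\omega(T_x)},$$
which implies the stated bound. ∎

## 6. Proof of Theorem 1

**Lemma 9.** *Suppose that $G$ contains no subdivision of $K_t$. Let $b\ge4t$, and let $X\subseteq V(G)$ have at most $2b$ elements. Then any family of pairwise disjoint connected sets $C$ with $|N[C]\cap X|>b$ has at most $30t^2$ members.*

*Proof.* Suppose the family has $n\ge1$ members, so that $|X|>4t$. Choose a uniformly random subset $Y\subseteq X$ with $4t$ elements.

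For each member $C$, the quantity $|N[C]\cap Y|$ is at most $4t$ and has expectation greater than $2t$. It is therefore at least $t$ with probability greater than $1/3$. So for some $Y$, at least $n/3-4t$ members are disjoint from $Y$ and have at least $t$ neighbours in $Y$.

Go through these members, assigning to each a pair of its neighbours in $Y$ that has not yet been assigned. If this fails for some member, then $t$ of its neighbours are pairwise joined by paths through distinct earlier members. These paths form a subdivision of $K_t$, a contradiction. Hence $n/3\le4t+\binom{4t}2\le10t^2$. ∎

*Proof of Theorem 1.* Since $G$ contains no subdivision of $K_{k+3}$, we may assume $t\le k+3$. Put
$$d=\lceil\log\log t\rceil,\qquad b=1200akd^2 .$$
Then $b\ge4t$. As in the recursion of Robertson and Seymour [8], we prove a statement with a prescribed set in the root bag.

**Claim.** *Let $S\subseteq V(G)$ be connected, let $r\in S$, and let $X\subseteq V(G)$ with $|X|\le2b$. Then $G[S\cup X]$ has a tree decomposition indexed by a spanning tree of $G[S]$ in which every bag has at most $3b$ vertices, every vertex of $S$ is in its own bag, and the bag of $r$ contains $X$.*

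We use induction on $|S|$. For $A\subseteq S$, let $\omega(A)$ be the maximum number of pairwise disjoint connected sets $C\subseteq A$ with $|N[C]\cap X|>b$, plus one if $r\in A$. Neighbourhoods are taken in $G$. This is an integer-valued weight, and Lemma 9 gives $1\le\omega(S)\le30t^2+1\le t^5$.

Apply Theorem 8 to $G[S]$, obtaining $(T,(W_x))$. The set $Q=\{x:\omega(T_x)>0\}$ induces a subtree containing $r$. Since $2^d\ge\log t$, every $x\in Q$ satisfies
$$|W_x|\le200ak(d^2+5)\le b .$$

Each component of $T-Q$ has vertex set $C=T_y$ for some $y$ whose parent $q$ lies in $Q$. Since $\omega(C)=0$, we have $|N[C]\cap X|\le b$. Thus
$$X_C=(X\cup W_q)\cap N[C]$$
has at most $2b$ elements. Apply induction to $C$, $y$ and $X_C$, and attach the resulting tree to $T[Q]$ by the edge $yq$. Give each $x\in Q$ the bag $W_x\cup X$.

The resulting tree spans $G[S]$, and the conditions on bag sizes, own bags and the root bag hold. It remains to verify the two axioms of a tree decomposition.

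*Edges.* An edge inside $X$ is contained in the root bag. Every other edge of $G[S\cup X]$ can be written as $zv$ with $v\in S$ and $z\in X\cup W_v$. If $v\in Q$, the bag of $v$ contains both ends.

Otherwise let $v\in C$, with $q$ as above. If $z\notin C\cup X$, then $z\in W_z\cap W_v$, and the path in $T$ from $v$ to $z$ passes through $q$. So $z\in W_q$. In every case $z\in C\cup X_C$, and the edge is covered by the decomposition for $C$.

*Connectivity.* Fix a vertex $v$. The vertices of $Q$ whose new bags contain $v$ form a subtree, possibly empty. Suppose that $v$ also occurs in the decomposition for some $C$.

If $v\in X_C$, then it occurs in the bags of both $y$ and $q$, so its occurrences in that decomposition are joined to those in $Q$. Otherwise $v\in C\setminus(X\cup W_q)$. Since $v\in W_v$, it lies in no $W_x$ with $x\in Q$, and hence in no set $X_{C'}$. So it occurs only in the decomposition for $C$.

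This proves the claim. Taking $S=V(G)$ and $X=\emptyset$ gives
$$\operatorname{cmp}(G)<3b=3600\,a\,k\,\lceil\log\log t\rceil^2 .\qquad∎$$
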